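\documentclass[a4paper,reqno,oneside,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dx}{\partial_x}
\newcommand{\ddx}{\partial_x^2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\weakto}{\rightharpoonup}

\numberwithin{equation}{section}

\begin{document}

\title[An elementary existence proof for fourth order gradient flows]{An elementary existence proof for $1D$ fourth order gradient flows of the Korteweg energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

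\begin{abstract}
We give a short proof of a theorem of Georgiadis and Spirito: on the circle, the gradient flow of the energy $\int\rho^\beta|\partial_x\rho|^2\,dx$ has a global non-negative weak solution for every $\beta>-3$. The solution is obtained as a limit of finite systems of ordinary differential equations, and every estimate comes from the energy identity. The proof needs no regularized partial differential equation, no entropy estimate and no strong convergence of derivatives. It treats all exponents together and allows vacuum in the initial datum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result and state of the art}
On the circle $\T=\R/\Z$ we study the Cauchy problem
\begin{equation}\label{eq:main}
\partial_t\rho+\dx\Big(\rho\,\dx\Big(\dx(\rho^\beta\dx\rho)-\frac{\beta}{2}\rho^{\beta-1}|\dx\rho|^2\Big)\Big)=0,
\qquad \rho|_{t=0}=\rho^0,
\end{equation}
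for a density $\rho\geq0$. To handle powers and logarithms at once, put
\[
\Phi_s(\rho):=\frac{\rho^s}{s}\quad(s\neq0),\qquad \Phi_0(\rho):=\ln\rho,
\]
and fix the exponents
\[
\alpha:=\frac{\beta+2}{2},\qquad p:=\frac{\beta+3}{2},\qquad \theta:=\frac{3\beta+5}{4}.
\]
Formally, \eqref{eq:main} is the Wasserstein gradient flow of $\frac12\F$, where $\F$ is the \emph{Korteweg energy}
\[
\F[\rho]:=\int|\dx\Phi_\alpha(\rho)|^2\,dx .
\]
For positive densities this is $\int\rho^\beta|\dx\rho|^2\,dx$. Our purpose is to give an elementary proof of the following result. Weak solutions are defined as in \cite{GS}; see Definition \ref{def:ws}.

\begin{thm}\label{teo:main}
Let $\beta>-3$, and let $\rho^0\in L^1(\T)$ satisfy $\rho^0\geq0$, $\rho^0\not\equiv0$ and $\Phi_\alpha(\rho^0)\in H^1(\T)$. Then there is a bounded continuous function $\rho\geq0$ on $[0,\infty)\times\T$ which is a weak solution of \eqref{eq:main} on $(0,T)$ for every $T>0$. Moreover, $\F[\rho(t)]\leq\F[\rho^0]$ for every $t\geq 0$, and
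\begin{equation}\label{eq:final}
\int_0^\infty\Big(\int|\ddx\Phi_\theta(\rho)|^2+|\dx\Phi_{\theta/2}(\rho)|^4\,dx\Big)^2dt\leq C_\beta\,\F[\rho^0]^2 .
\end{equation}
\end{thm}

The existence statement is the main theorem of Georgiadis and Spirito \cite[Theorem 1.1]{GS}. The further hypotheses listed there, namely $(\rho^0)^p\in L^1(\T)$ and $\min\rho^0>0$ for $\beta\leq-2$, follow from ours. The datum $\rho^0\equiv0$ is discussed in Remark \ref{rem:zero}.

The family \eqref{eq:main} goes back to Denzler and McCann \cite{DM}. It contains a thin-film equation ($\beta=0$), for which existence is due to Bernis and Friedman \cite{BF}; a recent variational construction is given in \cite{MP}. It also contains the quantum drift-diffusion equation ($\beta=-1$), treated in \cite{JP,JM,GST}. Matthes, McCann and Savar\'e \cite{MMS} covered $-1\leq\beta\leq0$, and related existence results are in \cite{LMZ,LX}. The only earlier proof we know for the range $\beta>-3$ is that of \cite{GS}. Its final limit is written out for smooth positive data and $\beta\notin\{-2,-\frac53,-\frac32,-1\}$.

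\subsection{Strategy of the proof}
In \cite{GS} the energy is modified so as to exclude vacuum, and a viscosity is added to the equation for the velocity. Solving the resulting system takes a second regularization, a fixed point, commutator estimates in $H^k$ and a continuation argument. The limit then relies on an approximate entropy inequality and on strong convergence of gradients. Three observations allow us to omit all of these steps.

First, we approximate the density by finitely many ordered particles of equal mass. The discrete density is the mass of a particle divided by a gap, so it is automatically positive. For $\beta>-3$ the energy bounds it from above, so particles never collide and the approximate solution is global.

Second, the quantity that the entropy would dissipate is already controlled by the energy and the energy dissipation. This takes one integration by parts, see \eqref{eq:key}, and it holds exactly for the particles.

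Third, in suitable variables the equation is linear in every quantity that converges only weakly, see \eqref{eq:system}. Uniform convergence of the density is therefore enough to pass to the limit. The chain rule in space, which particles do not have, is applied only to the limit and only where it is positive.

The particle scheme is not new. It is the periodic, time-continuous version of the Lagrangian scheme whose long-time behaviour Osberger \cite{O} studied for $-1\leq\beta\leq0$. Matthes and Osberger proved convergence of that scheme for $\beta=-1$ in \cite{MO}, and of a different one for $\beta=0$ in \cite{OM}, in both cases by means of two Lyapunov functionals. The structure behind \eqref{eq:key} is that $\F$ is the squared Wasserstein gradient of an entropy \cite{DM,MMS}; for $\beta=-1$, control of second derivatives by the slope of the energy appears in \cite{GST}. From \cite{BF} we take the ideas of deducing continuity in time from continuity in space and of identifying the flux on the positivity set. Our contribution is the convergence argument, which works for all $\beta>-3$.

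\subsection*{Notation}
Functions on $\T$ are identified with $1$-periodic functions on $\R$. Unless a domain is shown, $\int$ is taken over $\T$ and $\iint$ over $(0,\infty)\times\T$. The symbol $\sum$ denotes a sum over $i=1,\dots,N$, and $\one_U$ is the indicator function of $U$. We write $M:=\int\rho^0\,dx>0$.

\subsection*{Organization of the paper}
Section \ref{sec:ws} presents the formal estimates and the notion of solution. Section \ref{sec:vac} contains two calculus lemmas on densities that may vanish. The particle system is solved in Section \ref{sec:app}, and Section \ref{sec:proof} passes to the limit.

\section{A priori estimates and weak solutions}\label{sec:ws}

In the first two subsections $\rho$ is a smooth positive solution. These computations serve only as a guide to Section \ref{sec:app}.

\subsection{Energy estimate}
Set
\begin{equation}\label{eq:wq}
w:=\Phi_p(\rho),\qquad q:=\frac{\dx w}{\rho}=\rho^{p-2}\dx\rho .
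\end{equation}
The variable $q$ is familiar from the Euler--Korteweg equations \cite{BDD}. We have
\[
\dx(\rho^\beta\dx\rho)-\frac\beta2\rho^{\beta-1}|\dx\rho|^2=\rho^{p-1}\dx q+\frac{q^2}{2},
\qquad
\rho\,\dx\Big(\rho^{p-1}\dx q+\frac{q^2}{2}\Big)=\dx(\rho^p\dx q),
\]
as in \cite[Proposition 3.1]{GS} and the references given there. Hence \eqref{eq:main} reads
\begin{equation}\label{eq:system}
\partial_t\rho+\dx(\rho u)=0,\qquad \rho u=\dx(\rho^p\dx q),\qquad \rho q=\dx w .
\end{equation}
Moreover $\F[\rho]=\int\rho q^2\,dx$, and testing the equation with $\rho^{p-1}\dx q+q^2/2$ gives
\begin{equation}\label{eq:formalenergy}
\frac{d}{dt}\int\rho q^2\,dx+2\int\rho u^2\,dx=0 .
\end{equation}

\subsection{Second order estimate}
Multiply the second equation of \eqref{eq:system} by $q$. At each fixed time,
\begin{equation}\label{eq:key}
\int\rho^p|\dx q|^2\,dx=-\int\rho uq\,dx\leq\Big(\int\rho u^2\,dx\Big)^{\frac12}\Big(\int\rho q^2\,dx\Big)^{\frac12}.
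\end{equation}
Thus \eqref{eq:formalenergy} alone bounds $\rho^{p/2}\dx q$ in $L^4(0,\infty;L^2(\T))$.

\subsection{Definition of weak solutions}

\begin{definition}\label{def:ws}
A function $\rho\geq0$ is a \emph{weak solution} of \eqref{eq:main} on $(0,T)$ if
\begin{enumerate}
\item $\rho\in L^\infty((0,T)\times\T)$, $\Phi_\theta(\rho)\in L^2(0,T;H^2(\T))$ and $\dx\Phi_{\theta/2}(\rho)\in L^4((0,T)\times\T)$;
\item for every $\psi\in C_c^\infty([0,T)\times\T)$,
\begin{equation}\label{eq:ws}
\begin{aligned}
&\iint\rho^{\frac p2}\Big(\ddx\Phi_\theta(\rho)-\frac p2|\dx\Phi_{\theta/2}(\rho)|^2\Big)\ddx\psi\,dxdt\\
&\qquad=\iint\rho\,\partial_t\psi\,dxdt+\int\rho^0\psi(0)\,dx;
\end{aligned}
\end{equation}
\item $\F[\rho(t)]\leq\F[\rho^0]$ for almost every $t\in(0,T)$.
\end{enumerate}
\end{definition}

This is \cite[Definition 2.1]{GS} in our notation. Indeed, $p/2=\beta+2-\theta$, and the bracket in \eqref{eq:ws} equals
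\[
\frac1\theta\ddx\rho^\theta-\frac{\beta+3}{\theta^2}|\dx\rho^{\frac\theta2}|^2\quad\text{if }\theta\neq0,
\qquad
\ddx\ln\rho-\frac{\beta+3}{4}|\dx\ln\rho|^2\quad\text{if }\theta=0 .
\]

\begin{remark}\label{rem:zero}
By \eqref{eq:ws} mass is conserved, so for $\rho^0\equiv0$ the only candidate is $\rho\equiv0$. It is a weak solution if $\theta>0$. If $\theta\leq0$, then $\Phi_\theta(0)$ is undefined, and positive mass is implicit in the definition.
\end{remark}

\section{Some preliminary remarks on the vacuum set}\label{sec:vac}

In this section $\rho\in C(\T)$ is non-negative and not identically zero, and $U:=\{\rho>0\}$. Either $U=\T$, or $U$ is a countable union of disjoint open intervals at whose endpoints $\rho$ vanishes.

\begin{lemma}\label{lem:glue}
Let $1\leq r<\infty$, and let $f\in W^{1,1}_\loc(U)$ satisfy $\dx f\in L^r(U)$.
\begin{enumerate}
\item The function $f$ has finite one-sided limits at the endpoints of each component of $U$. If all these limits are zero, then $\one_Uf\in W^{1,r}(\T)$, with derivative $\one_U\dx f$.
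\item If $f=\Phi_s(\rho)$ on $U$ for some $s\in\R$, then $\Phi_s(\rho)\in W^{1,r}(\T)$, with derivative $\one_U\dx f$. If in addition $s\leq0$, then $U=\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $U\neq\T$. The limits exist because $\dx f\in L^1(U)$. If they vanish, then $|f|\leq\|\dx f\|_{L^1(U)}$, and (1) follows by integrating by parts against a test function on each component and summing. In (2), the limits are zero if $s>0$. They would be infinite if $s\leq0$, which is impossible.
\end{proof}

For smooth positive densities, the inequality in the next lemma is a known integration by parts of Bernis type; see \cite{B,GLF} and \cite[Lemma 3.2]{GS}. The point here is that the boundary terms at the vacuum have a good sign.

\begin{lemma}\label{lem:second}
Suppose that $\rho\in H^2_\loc(U)$ and that $g:=\rho^{p/2}\dx q\in L^2(U)$, with $q$ as in \eqref{eq:wq}. Then $\Phi_\theta(\rho)\in H^2(\T)$, $\Phi_{\theta/2}(\rho)\in W^{1,4}(\T)$, and
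\begin{equation}\label{eq:second}
\ddx\Phi_\theta(\rho)-\frac p2|\dx\Phi_{\theta/2}(\rho)|^2=\one_U\,g,
\qquad
\int|\dx\Phi_{\theta/2}(\rho)|^4\,dx\leq9\int_Ug^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
On $U$ we have $\dx\rho=\rho^{2-p}q$. Since $\theta=\frac{3p}{2}-1$, the functions
\[
f:=\dx\Phi_\theta(\rho)=\rho^{\frac p2}q,\qquad k:=\dx\Phi_{\theta/2}(\rho)=\rho^{\frac12-\frac p4}q
\]
satisfy on $U$
\begin{equation}\label{eq:three}
\dx(\rho q^3)=k^4+3k^2g,\qquad \dx f=g+\frac p2k^2,\qquad f\,\dx\ln\rho=k^2 .
\end{equation}
The first identity and $(k^2+3g)^2\geq0$ give
\[
k^4\leq9g^2+2\,\dx(\rho q^3).
\]
If $U=\T$, we integrate this over $\T$. Otherwise, let $(a,b)$ be a component of $U$. Since $\rho(a)=\rho(b)=0$, the mean value theorem gives points $a_n\downarrow a$ and $b_n\uparrow b$ with $q(a_n)>0>q(b_n)$. We integrate over $(a_n,b_n)$, drop the negative boundary term, let $n\to\infty$ and sum over the components. In both cases $\int_Uk^4\,dx\leq9\int_Ug^2\,dx$, and Lemma \ref{lem:glue}(2) gives the claims on $\Phi_{\theta/2}(\rho)$.

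The second identity in \eqref{eq:three} now shows that $\dx f\in L^2(U)$. If $f$ had a non-zero limit at an endpoint of a component, then $\dx\ln\rho=k^2/f$ would be integrable near that endpoint, although $\ln\rho\to-\infty$ there. By Lemma \ref{lem:glue}(1), $\one_Uf$ therefore belongs to $H^1(\T)$ and has derivative $\one_U(g+\frac p2k^2)$. By Lemma \ref{lem:glue}(2), $\one_Uf$ is the derivative of $\Phi_\theta(\rho)$ on $\T$.
\end{proof}

\section{The approximating system}\label{sec:app}

Let $N\geq2$ and $h:=M/N$. A \emph{configuration} is a strictly increasing sequence $(x_i)_{i\in\Z}$ with $x_{i+N}=x_i+1$. It determines the $N$-periodic sequences
\[
R_i:=\frac{h}{x_{i+1}-x_i},\qquad W_i:=\Phi_p(R_i),\qquad Q_i:=\frac{W_i-W_{i-1}}{h},\qquad P_i:=R_i^p\,\frac{Q_{i+1}-Q_i}{x_{i+1}-x_i}.
\]
The discrete form of \eqref{eq:system} is the system of $N$ ordinary differential equations
\begin{equation}\label{eq:ode}
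h\,\dot x_i=P_i-P_{i-1}.
\end{equation}

Let $\rho_h$ be the step function equal to $R_i$ on $I_i:=[x_i,x_{i+1})$, so that each cell $I_i$ carries mass $h$. Let $q_h$ be the continuous function which is affine on each cell and satisfies $q_h(x_i)=Q_i$. Put $w_h:=\Phi_p(\rho_h)$ and $g_h:=\rho_h^{p/2}\dx q_h$. By construction,
\begin{equation}\label{eq:exact}
\dx w_h=h\sum Q_i\,\delta_{x_i}\quad\text{on }\T,\qquad \rho_h^{p/2}g_h=P_i\quad\text{on }I_i .
\end{equation}

We need a single consistency estimate. If $(A_i)$ is $N$-periodic, $a_h$ is its piecewise affine interpolant at the points $x_i$, and $\zeta\in C^1(\T)$, then
\begin{equation}\label{eq:quad}
\Big|\int\rho_ha_h\zeta\,dx-h\sum A_i\zeta(x_i)\Big|\leq h\,\max_i|A_i|\,\|\dx\zeta\|_{L^1}.
\end{equation}
Indeed, with $y_i(s):=(1-s)x_i+sx_{i+1}$, the difference equals
\[
h\sum\int_0^1(1-s)A_i\big[\zeta(y_i(s))-\zeta(x_i)\big]+sA_{i+1}\big[\zeta(y_i(s))-\zeta(x_{i+1})\big]\,ds,
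\]
and both brackets are bounded in absolute value by $\int_{I_i}|\dx\zeta|\,dx$.

\begin{thm}\label{teo:ode}
For every initial configuration, \eqref{eq:ode} has a solution which is a configuration for all $t\geq0$. With $E_h:=h\sum Q_i(0)^2$, it has the following properties.
\begin{enumerate}
\item For every $t\geq0$,
\begin{equation}\label{eq:energy}
h\sum Q_i(t)^2+2\int_0^th\sum\dot x_i^2\,ds=E_h .
\end{equation}
\item For every $t\geq0$ and $|j-i|\leq N$,
\begin{equation}\label{eq:W}
|W_j-W_i|\leq\big(E_h\,h|j-i|\big)^{\frac12},\qquad W_j\leq\Phi_p(M)+(E_hM)^{\frac12}.
\end{equation}
\item The interpolants satisfy
\begin{equation}\label{eq:qg}
\sup_{t\geq0}\int\rho_hq_h^2\,dx\leq E_h,\qquad \int_0^\infty\Big(\int g_h^2\,dx\Big)^2dt\leq\frac{E_h^2}{2}.
\end{equation}
\item For every smooth function $\psi$ on $[0,\infty)\times\T$,
\begin{equation}\label{eq:discws}
\frac{d}{dt}\,h\sum\psi(t,x_i)=h\sum\partial_t\psi(t,x_i)-\int\rho_h^{p/2}g_h\,\ddx\psi\,dx .
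\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
The right-hand side of \eqref{eq:ode} is a smooth function of the positive gaps $x_{i+1}-x_i$, so a local solution exists. Summing by parts, for every $N$-periodic $(A_i)$ we have
\begin{equation}\label{eq:sbp}
\sum P_i(A_{i+1}-A_i)=-h\sum\dot x_iA_i .
\end{equation}

\smallskip
\noindent\emph{Step 1: Energy identity.}
We have $\dot W_i=-R_i^p(\dot x_{i+1}-\dot x_i)/(x_{i+1}-x_i)$. Hence, by \eqref{eq:sbp} with $A_i=\dot x_i$,
\[
\frac{d}{dt}\,\frac h2\sum Q_i^2=-\sum(Q_{i+1}-Q_i)\dot W_i=\sum P_i(\dot x_{i+1}-\dot x_i)=-h\sum\dot x_i^2 .
\]
This proves \eqref{eq:energy} as long as the solution exists.

\smallskip
\noindent\emph{Step 2: Global existence.}
For $i<j$ we have $W_j-W_i=h(Q_{i+1}+\dots+Q_j)$, so the first bound in \eqref{eq:W} follows from \eqref{eq:energy} and the Cauchy--Schwarz inequality. Among any $N$ consecutive cells, one has length at least $1/N$, that is, $R_i\leq M$. This gives the second bound. Since $p>0$, the densities $R_j=(pW_j)^{1/p}$ stay bounded. The gaps therefore stay in a compact subset of $(0,1]$, and the solution is global.

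\smallskip
\noindent\emph{Step 3: Bounds on the interpolants.}
By convexity $\int_{I_i}\rho_hq_h^2\,dx\leq\frac h2(Q_i^2+Q_{i+1}^2)$, which gives the first bound in \eqref{eq:qg}. By \eqref{eq:sbp} with $A_i=Q_i$,
\[
\int g_h^2\,dx=\sum P_i(Q_{i+1}-Q_i)=-h\sum\dot x_iQ_i\leq\Big(E_h\,h\sum\dot x_i^2\Big)^{\frac12}.
\]
We square, integrate in time and use \eqref{eq:energy} to get the second bound.

\smallskip
\noindent\emph{Step 4: Weak formulation.}
Identity \eqref{eq:discws} follows from \eqref{eq:exact} and \eqref{eq:sbp} with $A_i=\dx\psi(t,x_i)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $\rho^0$ be as in Theorem \ref{teo:main}. We begin by placing the particles at time zero.

\begin{lemma}\label{lem:data}
Along a sequence $h\to0$ there are initial configurations such that $\rho_h(0)\to\rho^0$ uniformly and $E_h\to\F[\rho^0]$.
\end{lemma}

\begin{proof}
Suppose first that $\rho^0$ is smooth and positive. Let $X:\R\to\R$ be the inverse of $x\mapsto\int_0^x\rho^0$, and set $x_i:=X(ih)$. Then $1/R_i=V_h(ih)$, where the periodic functions $V_h(m):=\int_0^1X'(m+sh)\,ds$ converge in $C^1$ to $X'=1/(\rho^0\circ X)$. With $w^0:=\Phi_p(\rho^0)$, it follows that $R_i-\rho^0(x_i)\to0$ and $Q_i-(w^0\circ X)'(ih)\to0$, uniformly in $i$. Hence $\rho_h(0)\to\rho^0$ uniformly, and
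\[
E_h\to\int_0^M|(w^0\circ X)'|^2\,dm=\int\frac{|\dx w^0|^2}{\rho^0}\,dx=\F[\rho^0].
\]

In general, $z:=\Phi_\alpha(\rho^0)\in H^1(\T)$ is $\frac12$-H\"older continuous. If $\alpha<0$, then $z$ has no zero: $z(y)=0$ would give $\rho^0(x)\geq c|x-y|^{1/(\beta+2)}$, which is not integrable because $-1<\beta+2<0$. So $\rho^0$ is continuous for every $\alpha$. The periodic heat kernel is strictly positive and $\rho^0\not\equiv0$, so the convolutions of $z$ with it take values in the open interval $\Phi_\alpha((0,\infty))$. They converge to $z$ in $H^1(\T)$. Apply $\Phi_\alpha^{-1}$ to them and multiply by constants $c\to1$ to restore the mass $M$. Since $\F[c\rho]=c^{2\alpha}\F[\rho]$, we obtain smooth positive densities which converge uniformly to $\rho^0$ and whose energies converge to $\F[\rho^0]$. A diagonal argument concludes the proof.
\end{proof}

From now on we consider the solutions of \eqref{eq:ode} with these initial configurations. Constants $C$ do not depend on $h$ or on time.

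\subsection{Uniform bounds}

\begin{lemma}\label{lem:holder}
There is $\gamma>0$ such that, for all $s,t\geq0$ and $x,y\in\R$,
\begin{equation}\label{eq:holder}
\rho_h(t,x)\leq C,\qquad|\rho_h(t,x)-\rho_h(s,y)|\leq C\big(|x-y|+|t-s|^{\frac12}+h\big)^{\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:W}. If $x\in I_i$, $y\in I_j$ and $x\leq y\leq x+1$, then $(j-i-1)h\leq\int_x^y\rho_h\leq C(y-x)$. By \eqref{eq:W} and the H\"older continuity of $\Phi_p^{-1}$ on bounded sets,
\begin{equation}\label{eq:space}
|\rho_h(t,x)-\rho_h(t,y)|\leq C(|x-y|+h)^\nu,\qquad\nu:=\tfrac12\min\{1,1/p\}.
\end{equation}
Next let $s\leq t$ and $\delta:=|t-s|^{1/2}+h$. We may assume $\delta\leq1$. By \eqref{eq:quad} with $A_i=1$, the Cauchy--Schwarz inequality and \eqref{eq:energy},
\[
\Big|\int(\rho_h(t)-\rho_h(s))\zeta\,dx\Big|\leq\|\dx\zeta\|_{L^\infty}\Big(2h+\int_s^th\sum|\dot x_i|\,d\tau\Big)\leq C\delta\,\|\dx\zeta\|_{L^\infty}.
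\]
Take $\zeta\geq0$ of integral one, supported within distance $\ell:=\delta^{1/3}$ of $x$, with $|\dx\zeta|\leq C\ell^{-2}$. Together with \eqref{eq:space}, this gives
\[
|\rho_h(t,x)-\rho_h(s,x)|\leq C(\ell+h)^\nu+C\delta\ell^{-2}\leq C\delta^{\nu/3}.
\]
So \eqref{eq:holder} holds with $\gamma=\nu/3$.
\end{proof}

\subsection{Convergence lemma}
Choose a subsequence along which $\rho_h$ converges on a countable dense subset of $[0,\infty)\times\T$. As in the Arzel\`a--Ascoli theorem, \eqref{eq:holder} then implies that
\begin{equation}\label{eq:unif}
\rho_h\to\rho\quad\text{uniformly on }[0,T]\times\T\text{ for every }T>0 .
\end{equation}
The limit is bounded, continuous and non-negative. It satisfies $\rho(0)=\rho^0$ and $\int\rho(t)\,dx=M$ for all $t$. By \eqref{eq:qg}, along a further subsequence,
\begin{equation}\label{eq:weak}
\sqrt{\rho_h}\,q_h\overset{*}{\weakto}v\quad\text{in }L^\infty(0,\infty;L^2(\T)),\qquad g_h\weakto g\quad\text{in }L^4(0,\infty;L^2(\T)),
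\end{equation}
and
\begin{equation}\label{eq:gbound}
\int_0^\infty\Big(\int g^2\,dx\Big)^2dt\leq\frac12\F[\rho^0]^2 .
\end{equation}
Put $w:=\Phi_p(\rho)$ and $U_t:=\{x\in\T:\rho(t,x)>0\}$.

\begin{lemma}\label{lem:conv}
\mbox{}
\begin{enumerate}
\item For every $t\geq0$ we have $\Phi_\alpha(\rho(t))\in H^1(\T)$ and $\F[\rho(t)]\leq\F[\rho^0]$.
\item For almost every $t>0$ we have $\rho(t)\in H^2_\loc(U_t)$ and $g=\rho^{p/2}\dx q$ on $U_t$, with $q$ as in \eqref{eq:wq}.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, $\max_i|Q_i|\leq(E_h/h)^{1/2}$. So \eqref{eq:exact} and \eqref{eq:quad} with $A_i=Q_i$ give, at every time,
\begin{equation}\label{eq:consist}
\Big|\int w_h\,\dx\zeta+\rho_hq_h\zeta\,dx\Big|\leq C\sqrt h\,\|\dx\zeta\|_{L^1}\qquad\text{for all }\zeta\in C^1(\T).
\end{equation}

(1) Fix $t$. By \eqref{eq:qg}, the functions $\sqrt{\rho_h(t)}\,q_h(t)$ have a weak limit point $\tilde v$ in $L^2(\T)$, and $\int\tilde v^2\,dx\leq\F[\rho^0]$. By \eqref{eq:unif} and \eqref{eq:consist}, $\dx w(t)=\sqrt{\rho(t)}\,\tilde v$. Hence $\rho(t)\in H^1_\loc(U_t)$, and on $U_t$ we have $\dx\Phi_\alpha(\rho)=\rho^{-1/2}\dx w=\tilde v$. The claim follows from Lemma \ref{lem:glue}(2).

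(2) In the same way, \eqref{eq:consist} gives $\dx w=\sqrt\rho\,v$ on $(0,\infty)\times\T$. On the open set $\Omega:=\{(t,x):t>0,\ \rho(t,x)>0\}$, all powers of $\rho_h$ converge locally uniformly. So \eqref{eq:weak} yields
\[
q_h\weakto\rho^{-\frac12}v=q,\qquad \dx q_h=\rho_h^{-\frac p2}g_h\weakto\rho^{-\frac p2}g\qquad\text{in }L^2_\loc(\Omega).
\]
Therefore $\dx q=\rho^{-p/2}g$ in the sense of distributions on $\Omega$. Cover $\Omega$ by countably many rectangles and apply Fubini's theorem. For almost every $t$ we obtain $q(t)\in H^1_\loc(U_t)$, with the same formula for its derivative. For such $t$, also $\dx\rho=\rho^{2-p}q\in H^1_\loc(U_t)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{teo:main}]
The energy inequality is Lemma \ref{lem:conv}(1). By Lemma \ref{lem:conv}(2), we can apply Lemma \ref{lem:second} to $\rho(t)$ for almost every $t$. Then \eqref{eq:second} and \eqref{eq:gbound} give \eqref{eq:final}. Since $\rho(t)$ takes its mean value $M$ at some point, Poincar\'e's inequality gives
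\[
\|\Phi_\theta(\rho(t))-\Phi_\theta(M)\|_{H^2}\leq C\|\ddx\Phi_\theta(\rho(t))\|_{L^2}.
\]
So $\rho$ has the regularity required in Definition \ref{def:ws}(1).

Finally, let $\psi\in C_c^\infty([0,T)\times\T)$ and integrate \eqref{eq:discws} in time. By \eqref{eq:quad} with $A_i=1$,
\[
\iint\rho_h^{\frac p2}g_h\,\ddx\psi\,dxdt=\iint\rho_h\,\partial_t\psi\,dxdt+\int\rho_h(0)\psi(0)\,dx+O(h).
\]
By \eqref{eq:unif} and \eqref{eq:weak}, letting $h\to0$ gives
\[
\iint\rho^{\frac p2}g\,\ddx\psi\,dxdt=\iint\rho\,\partial_t\psi\,dxdt+\int\rho^0\psi(0)\,dx .
\]
Since $p>0$, the factor $\rho^{p/2}$ vanishes on the vacuum set, so we may replace $g$ by $\one_{\{\rho>0\}}\,g$. By the identity in \eqref{eq:second}, the result is \eqref{eq:ws}.
\end{proof}

\end{document}
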